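# A short proof that Kazhdan groups have finitely many homomorphisms to a coarse median group, up to conjugacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zeidler proved that a finitely generated group with a uniformly left-invariant coarse median of finite rank receives only finitely many conjugacy classes of homomorphisms from a given Kazhdan group. His proof depends on Bowditch's construction of a CAT(0) metric on a median space. We give an elementary proof that uses no curvature. The required fixed point is found by orienting walls towards the side into which an orbit reaches deeper.

## 1. Introduction

Let $G$ be a finitely generated group with a word metric $d_G$. A *uniformly left-invariant coarse median of rank at most $n$* is a map $m\colon G^3\to G$ satisfying the following conditions, for some $k\ge1$ and some non-decreasing $h\colon\mathbb N\to[0,\infty)$.

- **(C1)** $d_G(m(x,y,z),m(x',y',z'))\le k\big(d_G(x,x')+d_G(y,y')+d_G(z,z')\big)+h(0)$.
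- **(C2)** For each finite nonempty $A\subseteq G$ there are a finite median algebra $(\Pi,\mu)$ of rank at most $n$ and maps $\pi\colon A\to\Pi$, $\theta\colon\Pi\to G$ such that, for all $a\in A$ and $u,v,w\in\Pi$,
$$d_G(a,\theta\pi a)\le h(|A|),\qquad d_G\big(\theta\mu(u,v,w),\,m(\theta u,\theta v,\theta w)\big)\le h(|A|).$$
- **(C3)** $d_G(m(gx,gy,gz),\,g\,m(x,y,z))$ is bounded independently of $g,x,y,z\in G$.

**Theorem** (Zeidler [Z]). *Let $G$ be a finitely generated group with a uniformly left-invariant coarse median of finite rank. Let $H$ be a finitely generated group with property (T). Then there are only finitely many conjugacy classes of homomorphisms $H\to G$. In particular, if $G$ has property (T), then $\operatorname{Out}(G)$ is finite.*

### Previous proofs

The theorem generalises results of Paulin [P] for hyperbolic groups and of Behrstock–Druţu–Sapir [BDS] for mapping class groups. By Paulin's rescaling argument, it suffices to find a fixed point for $H$ in an asymptotic cone of $G$. Zeidler does this in four steps.

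1. The cone is a Lipschitz median algebra of finite rank [B1, §9].
2. Using an estimate of Bowditch [B2, Lemma 6.2], he constructs an invariant median metric $\rho$ that is bi-Lipschitz equivalent to the cone metric.
3. Kazhdan groups have bounded orbits on median spaces [N, CDH].
4. A complete connected median space of finite rank has a canonical bi-Lipschitz equivalent CAT(0) metric [B3, Theorem 1.1]. The Bruhat–Tits lemma then gives a fixed point.

Step 4 is the deepest: it invokes the main theorem of a 39-page paper. One can now replace it by Bowditch's construction of a canonical injective metric [B4], followed by Lang's fixed point theorem for injective spaces [L]. These are the simplest routes I know. Both require a second change of metric and a structure theorem for that metric.

### What is new

The contribution is a simpler proof of the same theorem.

The main new ingredient is Proposition 3, which replaces step 4 by a one-page argument. It defines a centre for every bounded subset of the cone directly from the original metric. No CAT(0) or injective metric is constructed, and no fixed point theorem for such metrics is used.

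We also prove everything needed from steps 1–3. In particular, we obtain Bowditch's estimate by counting along the antidiagonals of a grid (Lemma 1). The only outside inputs are the standard facts listed in §2.

Several ideas are borrowed. The rescaling is the Bestvina–Paulin argument. The definition of $\rho$ and its monotonicity are Zeidler's. Heavy halfspaces were used by Beyrer and Fioravanti [BF] to define a barycentre of a bounded CAT(0) cube complex, and Proposition 3 carries that idea to a setting that is not discrete and whose metric need not be median. Depth of halfspaces in median spaces also appears in [M]. Lemma 2 is a variant of the familiar use of Dilworth's theorem to embed median intervals in $\mathbb R^n$. The rank criterion in §5 is the lattice-theoretic notion of breadth.

## 2. Standard facts

A *median algebra* is a set with a symmetric ternary operation $\mu$ satisfying
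$$\mu(x,x,y)=x,\qquad \mu(\mu(x,y,z),u,v)=\mu(x,\mu(y,u,v),\mu(z,u,v)).$$
An example is $\mathbb R$ with its usual median. A *morphism* is a map preserving medians.

A subset $C$ is *convex* if $\mu(a,b,z)\in C$ for all $a,b\in C$ and all $z$. A *halfspace* is a subset $P$ such that $P$ and its complement $P^c$ are nonempty and convex. The pair $\{P,P^c\}$ is a *wall*. Two walls *cross* if each side of one meets each side of the other.

Halfspaces obey the *majority rule*: $\mu(x,y,z)\in P$ if and only if at least two of $x,y,z$ lie in $P$. In particular:

> $(*)$ A wall separating $\mu(a,b,u)$ from $\mu(a,b,v)$ separates $a$ from $b$, and $u$ from $v$.

We use three basic facts about median algebras; see [R] or [B1, §§4–6].

- **(M1)** Finitely many pairwise intersecting convex sets have a common point (Helly's property).
- **(M2)** Every finite subset lies in a finite subalgebra.
- **(M3)** In a finite median algebra, distinct points are separated by a wall. An *edge* is a pair of points separated by exactly one wall, to which it is *dual*. Any two points are joined by an edge path that crosses each wall separating them once and crosses no other wall. The *rank*, that is, the dimension of the associated cube complex, is the largest number of pairwise crossing walls.

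We also use three classical results.

- **Dilworth's theorem** [D]. A finite poset with no antichain of size $n+1$ is a union of at most $n$ chains.
- **Asymptotic cones** of finitely generated groups are complete geodesic spaces [BH, Chapter I.5].
- **Delorme's theorem** [BHV, §§2.10, 2.12]. Let $H$ have property (T). Let $\psi\colon H\times H\to\mathbb R$ be left-invariant, symmetric and zero on the diagonal. If $\sum c_ic_j\psi(\gamma_i,\gamma_j)\le0$ for all finite families $\gamma_i\in H$, $c_i\in\mathbb R$ with $\sum c_i=0$, then $\psi$ is bounded.

## 3. Weighting the walls

In §§3–4, $(X,d)$ is a complete geodesic space with a median algebra structure $\mu$. We assume, for some $n,k\ge1$, that all finite subalgebras have rank at most $n$ and that
$$d(\mu(a,b,u),\mu(a,b,v))\le k\,d(u,v)\qquad(a,b,u,v\in X).\tag{1}$$
Put $L=nk^2$. An *automorphism* of $X$ is a bijection preserving $d$ and $\mu$.

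Let $M\subseteq X$ be a finite subalgebra. The *weight* of a wall of $M$ is the largest length $d(a,b)$ of an edge $\{a,b\}$ dual to it. For $x,y\in M$, let $\rho_M(x,y)$ be the total weight of the walls of $M$ separating $x$ from $y$.

**Lemma 1.** *If $M\subseteq N$ are finite subalgebras and $x,y\in M$, then*
$$d(x,y)\le\rho_M(x,y)\le\rho_N(x,y)\le L\,d(x,y).$$

*Proof.* Take an edge path $x=x_0,\dots,x_p=y$ in $M$ as in (M3), crossing walls $W_1,\dots,W_p$ in order. The first inequality follows from the triangle inequality along this path.

Let $\{a_i,b_i\}$ be a longest edge of $M$ dual to $W_i$, with $a_i$ on the side of $x$. A wall of $N$ separating $a_i$ from $b_i$ restricts to $W_i$ on $M$. It therefore separates $x$ from $y$, and it determines $i$. Hence
$$\rho_M(x,y)=\sum_i d(a_i,b_i)\le\sum_i\rho_N(a_i,b_i)\le\rho_N(x,y).$$

Since $M$ is arbitrary, it remains to prove $\rho_M(x,y)\le L\,d(x,y)$. Take equally spaced points $x=z_0,\dots,z_q=y$ on a geodesic of $X$. Define
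$$y_0=x,\qquad y_j=\mu(y_{j-1},z_j,y)\quad(1\le j\le q).$$
Then $y_q=y$. Let $M'$ be a finite subalgebra containing $M$ and all the $z_j$. The majority rule in $M'$ gives $y_{j-1}=\mu(y_{j-1},z_{j-1},y)$. By (1), therefore, $d(y_{j-1},y_j)\le k\,d(x,y)/q$.

Put $g_i=\mu(a_i,b_i,\cdot)$. The majority rule in $M$ gives
$$g_i(x)=g_i(x_{i-1})=a_i,\qquad g_i(y)=g_i(x_i)=b_i,\qquad x_i=\mu(x_{i-1},x_i,y).$$
Call a pair $(i,j)$, with $1\le i\le p$ and $1\le j\le q$, *active* if $g_i(y_{j-1})\ne g_i(y_j)$. By the triangle inequality and (1),
$$\rho_M(x,y)\le\sum_{i,j}d\big(g_i(y_{j-1}),g_i(y_j)\big)\le\#\{\text{active pairs}\}\cdot\frac{k^2d(x,y)}{q}.\tag{2}$$

For each active pair, choose a wall of $M'$ separating $g_i(y_{j-1})$ from $g_i(y_j)$, and let $P_{ij}$ be its side containing $y$. By $(*)$, this wall separates $y_{j-1}$ from $y_j$, and it separates $a_i=g_i(x_{i-1})$ from $b_i=g_i(x_i)$. By $(*)$ again, it separates $x_{i-1}$ from $x_i$.

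In both sequences $(x_s)$ and $(y_t)$, each term after the first is the median of its predecessor, $y$ and a third point. So neither sequence can leave $P_{ij}$ after entering it. Thus
$$x_s\in P_{ij}\iff s\ge i,\qquad y_t\in P_{ij}\iff t\ge j.$$

If $(i,j)$ and $(i',j')$ are active with $i<i'$ and $j>j'$, their walls cross: the points $x,y,x_i,y_{j'}$ lie in the four different intersections of sides. Each antidiagonal $i+j=\text{const}$ therefore contains at most $n$ active pairs. Now (2) gives
$$\rho_M(x,y)\le n(p+q)\,\frac{k^2d(x,y)}q.$$
Let $q\to\infty$. ∎

By (M2), the finite subalgebras form a directed set. By Lemma 1 we can define
$$\rho(x,y)=\sup_{M\ni x,y}\rho_M(x,y)=\lim_M\rho_M(x,y).$$
This function is symmetric, is invariant under automorphisms, and satisfies $d\le\rho\le Ld$. Moreover, for all points of $X$,
$$\rho(x,y)=\rho(o,x)+\rho(o,y)-2\rho(o,\mu(o,x,y)),\tag{3}$$
$$\sum_{i,j}c_ic_j\,\rho(x_i,x_j)\le0\qquad\text{whenever }\sum_i c_i=0.\tag{4}$$

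Indeed, both statements are preserved by positive combinations and limits, so it suffices to check them for the contribution $|1_P(x)-1_P(y)|$ of one wall. Then (3) follows from the majority rule, and the sum in (4) equals $-2\big(\sum_i c_i1_P(x_i)\big)^2$.

**Lemma 2.** *For any $x,y\in X$ there is an $L$-Lipschitz morphism $f\colon X\to\mathbb R$ with $f(x)=0$ and $f(y)\ge d(x,y)/n$.*

*Proof.* We may assume $x\ne y$. Let $M\ni x,y$ be a finite subalgebra, and order by inclusion its halfspaces that contain $y$ but not $x$. Incomparable ones have crossing walls. By Dilworth's theorem, some chain of these halfspaces has total weight at least $\rho_M(x,y)/n\ge d(x,y)/n$.

For $u\in M$, let $f_M(u)$ be the total weight of the members of this chain that contain $u$. Each set $\{f_M>t\}$ is a member of the chain, or $\emptyset$, or $M$. It thus obeys the majority rule, so $f_M$ is a morphism. Also
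$$f_M(x)=0,\qquad f_M(y)\ge d(x,y)/n,\qquad |f_M(u)-f_M(v)|\le\rho_M(u,v)\le L\,d(u,v).$$

Extend $f_M$ by zero outside $M$. Since $|f_M(u)|\le L\,d(x,u)$, Tychonoff's theorem gives a pointwise convergent subnet of $(f_M)$. Any finite subset of $X$ eventually lies in $M$, so the limit $f$ has the required properties. ∎

## 4. The centre of a bounded set

Let $A\subseteq X$ be nonempty and bounded, and let $K$ be the smallest convex set containing $A$. Define the *depth* of a halfspace $P$ of $X$ by
$$r(P)=\sup_{a\in A}d(a,P^c)\in[0,\infty).$$
Clearly $P\subseteq Q$ implies $r(P)\le r(Q)$. Call $P$ *heavy* if $r(P)>r(P^c)$.

**Proposition 3.** *Exactly one point of $\overline K$ lies in the closure of every heavy halfspace. Consequently, a group of automorphisms of $X$ with a bounded orbit has a fixed point.*

*Proof.* If $f\colon X\to\mathbb R$ is a Lipschitz morphism, then $\{f\le\sup_Af\}$ is closed and convex and contains $A$. Hence
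$$f\le\sup\nolimits_A f\quad\text{on }\overline K.\tag{5}$$
Fix $o\in A$. By Lemma 2 and (5), every $y\in K$ satisfies $d(o,y)\le nL\operatorname{diam}A$. So $K$ is bounded.

*Existence.* A heavy halfspace has positive depth, so it meets $A$ and hence $K$. Any two heavy halfspaces $P,Q$ meet, since otherwise
$$r(P)\le r(Q^c)<r(Q)\le r(P^c)<r(P).$$
Let $\mathcal C$ be the family of intersections of $K$ with finitely many heavy halfspaces, including $K$ itself. Its members are convex, and they are nonempty by (M1). Put
$$R=\sup_{C\in\mathcal C}\ \inf_{x\in C}\rho(o,x).$$
This is finite because $K$ is bounded. Since $\mathcal C$ is closed under finite intersections, we can choose $C_1\supseteq C_2\supseteq\cdots$ in $\mathcal C$ with $\rho(o,\cdot)\ge R-1/j$ on $C_j$. Set
$$D_j=\{x\in C_j:\rho(o,x)\le R+1/j\}.$$

These sets are nonempty and decreasing. Each $D_j$ meets every heavy halfspace $P$, because $C_j\cap P\in\mathcal C$. For $x,y\in D_j$ we have $\mu(o,x,y)\in C_j$, so (3) gives
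$$d(x,y)\le\rho(x,y)\le2(R+1/j)-2(R-1/j)=4/j.$$
By completeness, the sets $\overline{D_j}$ have a common point. It lies in $\overline K$, and it is within $4/j$ of every heavy halfspace for every $j$.

*Uniqueness.* Suppose that distinct points $x,y$ both have the stated property. Take $f$ from Lemma 2, and choose $t$ and $\varepsilon>0$ with $f(x)<t-\varepsilon$ and $t+\varepsilon<f(y)$. Consider the disjoint halfspaces
$$P=\{f\le t-\varepsilon\},\qquad Q=\{f\ge t+\varepsilon\}.$$
Since $x\notin\overline{P^c}$ and $y\notin\overline{Q^c}$, neither $P^c$ nor $Q^c$ is heavy. Therefore
$$r(P^c)\le r(P)\le r(Q^c)\le r(Q).\tag{6}$$

By (5), applied at $y$, the set $A\cap Q$ is nonempty. A geodesic from $a\in A\cap Q$ to $z\in P$ passes through a point $u$ with $f(u)=t$. Then $u\in Q^c$ and $d(u,z)\ge\varepsilon/L$, so
$$d(a,z)=d(a,u)+d(u,z)\ge d(a,Q^c)+\varepsilon/L.$$
Take the infimum over $z\in P$ and then the supremum over $a\in A\cap Q$. Points of $A\setminus Q$ contribute zero to $r(Q)$, so we obtain $r(P^c)\ge r(Q)+\varepsilon/L$. This contradicts (6).

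Finally, an automorphism preserving $A$ preserves $K$ and permutes the heavy halfspaces. It therefore fixes the point just found. Taking $A$ to be a bounded orbit proves the last assertion. ∎

## 5. Proof of the theorem

Let $m$ satisfy (C1)–(C3). We may assume $n\ge2$. Fix a finite nonempty generating set $S$ of $H$.

Suppose that $\varphi_1,\varphi_2,\ldots\colon H\to G$ are pairwise non-conjugate. Conjugate each $\varphi_j$ so that
$$\lambda_j=\max_{s\in S}d_G(1,\varphi_j(s))$$
is as small as possible. Balls in $G$ are finite and a homomorphism is determined by its values on $S$, so $\lambda_j\to\infty$. We may assume that all $\lambda_j$ are positive.

**An action without a fixed point.** Fix a non-principal ultrafilter $\omega$ on $\mathbb N$. Let $X$ be the asymptotic cone formed by the sequences $(x_j)$ in $G$ with $d_G(1,x_j)/\lambda_j$ bounded. Its metric is
$$d\big((x_j),(y_j)\big)=\lim_\omega d_G(x_j,y_j)/\lambda_j,$$
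with sequences at distance zero identified. The space $X$ is complete and geodesic.

The group $H$ acts isometrically by $\gamma\cdot(x_j)=(\varphi_j(\gamma)x_j)$. This is well defined because $d_G(1,\varphi_j(\gamma))\le|\gamma|_S\lambda_j$. By minimality, $\max_{s\in S}d_G(g,\varphi_j(s)g)\ge\lambda_j$ for every $g\in G$. Since $S$ is finite,
$$\max_{s\in S}d(x,sx)\ge1\qquad\text{for every }x\in X.\tag{7}$$

Define $\mu\big((x_j),(y_j),(z_j)\big)=\big(m(x_j,y_j,z_j)\big)$. By (C1), this is a well-defined operation on $X$ satisfying (1). By (C3), it is preserved by $H$.

**The cone is a median algebra.** A *term* is an expression built from variables using a ternary operation. We claim the following.

> Fix finitely many equations between terms in $p$ variables. Suppose that every $p$-tuple in every finite median algebra of rank at most $n$ satisfies at least one of them. Then so does every $p$-tuple in $X$.

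Represent a tuple $\mathbf x$ in $X$ by tuples $\mathbf x_j$ in $G$. Apply (C2) to the entries of $\mathbf x_j$ to get $\Pi_j,\pi_j,\theta_j$. For each term $\tau$ there is a constant $B_\tau$, independent of $j$, with
$$d_G\big(\tau(\mathbf x_j),\ \theta_j(\tau(\pi_j\mathbf x_j))\big)\le B_\tau.$$
This follows by induction from (C1) and (C2). Take $B_\tau=h(p)$ for a variable, and for $\tau=\mu(\tau_1,\tau_2,\tau_3)$ take
$$B_\tau=k(B_{\tau_1}+B_{\tau_2}+B_{\tau_3})+h(0)+h(p).$$
One of the given equations, say $\tau=\tau'$, holds for $\pi_j\mathbf x_j$ for $\omega$-almost all $j$. For these $j$ we have $d_G(\tau(\mathbf x_j),\tau'(\mathbf x_j))\le B_\tau+B_{\tau'}$. Hence $\tau(\mathbf x)=\tau'(\mathbf x)$, which proves the claim.

Applying the claim to each median axiom shows that $(X,\mu)$ is a median algebra.

**Its finite subalgebras have rank at most $n$.** For variables $o,u_0,\dots,u_n$, write $u\wedge v=\mu(o,u,v)$. Consider the $n+1$ equations
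$$E_i:\quad\bigwedge_{l}u_l=\bigwedge_{l\ne i}u_l\qquad(0\le i\le n),$$
with both sides bracketed from the left.

A halfspace not containing $o$ contains $u\wedge v$ exactly when it contains both $u$ and $v$. So in a finite median algebra, $E_i$ fails exactly when some halfspace $P_i$ contains every $u_l$ with $l\ne i$, but contains neither $u_i$ nor $o$.

If all the $E_i$ fail, the walls of $P_0,\dots,P_n$ pairwise cross. For $P_i$ and $P_j$, this is witnessed by $o,u_i,u_j,u_l$ with $l\ne i,j$, and such an $l$ exists because $n\ge2$. Conversely, suppose that $P_0,\dots,P_n$ are sides of pairwise crossing walls. Then (M1) gives points
$$o\in\bigcap_lP_l^c,\qquad u_i\in P_i^c\cap\bigcap_{l\ne i}P_l,$$
for which all the $E_i$ fail.

Thus a finite median algebra has rank at most $n$ if and only if every tuple in it satisfies some $E_i$. By the claim, every tuple in $X$ satisfies some $E_i$. So all finite subalgebras of $X$ have rank at most $n$.

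**Conclusion.** The results of §§3–4 now apply to $X$, and $H$ acts by automorphisms. Fix $o\in X$. By (4) and the invariance of $\rho$, Delorme's theorem applies to $\psi(\gamma,\gamma')=\rho(\gamma o,\gamma'o)$, so $\psi$ is bounded. Since $d\le\rho$, the orbit $Ho$ is bounded. Proposition 3 gives a fixed point, contradicting (7).

The assertion about $\operatorname{Out}(G)$ follows by taking $H=G$. ∎
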